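\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\Area}{\operatorname{Area}}

\begin{document}

\title{On dimer models with bounded faces and valencies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every lattice polygon comes from an isoradial dimer model whose faces are quadrilaterals or hexagons, whose black nodes have valency three or four, and whose white nodes have valency between three and six. None of the three upper bounds can be lowered for isoradial models. Consequently, every $3$-dimensional Gorenstein toric singularity has a non-commutative crepant resolution whose quiver has at most three arrows starting at each vertex and whose relations have length at most five. The number three can be replaced by two, within the class of dimer models, exactly when the polygon is centrally symmetric.
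\end{abstract}

\section{\bf Introduction}

A \emph{dimer model} is a bipartite graph $\Gamma$, with black and white nodes, which cuts the torus $\TT=\RR^2/\ZZ^2$ into finitely many discs, called \emph{faces}. Under a consistency condition it determines a lattice polygon, together with a non-commutative resolution of the toric singularity defined by that polygon. Many dimer models share the same polygon. This paper asks how simple one of them can be made around each face and each node.

\subsection{Background: quivers of non-commutative crepant resolutions}

The graph dual to $\Gamma$ becomes a quiver $Q$ when it is oriented clockwise around white nodes and anti-clockwise around black nodes. The \emph{Jacobian algebra} $\Lambda_\Gamma$ is the path algebra of $Q$ modulo one relation for each arrow $a$. This relation identifies the two paths which complete $a$ to a cycle around a node. Thus a face with $2k$ sides gives a vertex with $k$ incoming and $k$ outgoing arrows, and a node of valency $k$ contributes paths of length $k-1$ to the relations.

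Let $R_\Delta$ be the $3$-dimensional Gorenstein toric ring of the cone over a lattice polygon $\Delta$. If $\Gamma$ is consistent and has polygon $\Delta$, then $\Lambda_\Gamma$ is a \emph{non-commutative crepant resolution} (\emph{NCCR}) of $R_\Delta$ in the sense of \cite{VdB}, see \cite{Bro,IU2}. Such algebras are regular of dimension three. In the connected graded setting, Artin and Schelter \cite{AS} showed that a regular algebra of dimension three generated in degree one has only two or three generators, and that its relations have degree at most three. The rings $R_\Delta$ have arbitrarily large embedding dimension, but one can ask for similar bounds at each vertex of an NCCR.

\begin{question}\label{question}
Is there a constant $C$ such that every lattice polygon comes from a consistent dimer model in which all faces have at most $C$ sides and all nodes have valency between $3$ and $C$?
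\end{question}

Nodes of valency two are excluded because they make arrows redundant. Euler's formula then bounds the average size of a face, but it does not bound the size of any individual face.

\subsection{Background: isoradial dimer models}

A dimer model is \emph{isoradial}, or \emph{geometrically consistent}, if its zigzag paths meet as straight lines do (see Subsection~\ref{subsec_zigzag}). Hanany and Vegh \cite{HV} proposed to construct dimer models by drawing the zigzag paths first, and Butti and Zaffaroni \cite{BZ} conjectured that there is always a model with the number of edges which straight lines would give. Gulotta \cite{Gul} found an algorithm which produces an isoradial dimer model for every polygon, see also \cite[Section~3.4 and Theorem~8.6]{Bro}. This existence statement is listed as open in \cite{Bos}, but it is due to Gulotta. The zigzag paths cannot always be chosen straight \cite{For}. Other general constructions of consistent dimer models are given in \cite{GK,IU2}.

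Several results concern the local shape of such models. Triangles come from hexagonal dimer models \cite{UY}, and models having only quadrilateral faces are studied in \cite{dM}. In \cite{KDMQ}, Gulotta's algorithm is used to bound the number of arrows from one vertex to another. We know of no earlier bound on faces and valencies which holds for all polygons, and we have not seen Question~\ref{question} formulated in print.

\subsection{Main results}

We answer Question~\ref{question} with $C=6$.

\begin{theorem}[see Theorem~\ref{main}]\label{intro_main}
Every lattice polygon is the polygon of an isoradial dimer model in which
\begin{enumerate}[\rm(1)]
\item every face has four or six sides,
\item every black node has valency three or four,
\item every white node has valency at least three and at most six.
\end{enumerate}
\end{theorem}

Our construction is a variant of Gulotta's algorithm. The induction along the Farey tree and the two smoothing operations of Section~\ref{sec_operations} come from \cite{Gul}. These operations merge faces and nodes, and there is no bound on the number of steps. The new point is an invariant, condition (B2) of Definition~\ref{def_bounded}, which shows that a face or node created by a merger never takes part in another one.

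The bound on faces turns out to be optimal for each polygon separately.

\begin{theorem}[see Theorem~\ref{count}]
Let $A=\Area(\Delta)$ and $B=\Area(\Delta-\Delta)$. A dimer model as in Theorem~\ref{intro_main} has $6A-B$ quadrilaterals and $B-4A$ hexagons. Among all consistent dimer models with polygon $\Delta$, the least possible number of sides of a largest face is four if $\Delta$ is centrally symmetric, and six otherwise.
\end{theorem}

The upper bounds in (2) and (3) cannot be lowered for isoradial models either (see Example~\ref{ex_sharp}). We do not know whether (3) can be improved by giving up isoradiality. In algebraic terms, we obtain the following.

\begin{corollary}[see Corollary~\ref{cor_NCCR}]
Every $3$-dimensional Gorenstein toric singularity $R_\Delta$ has an NCCR given by a quiver with two or three outgoing arrows at each vertex, and by relations each of which equates a path of length two or three with a path of length between two and five.
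\end{corollary}

The paper is organized as follows. Section~\ref{sec_pre} translates dimer models into arrangements of curves on the torus. In Section~\ref{sec_operations} we introduce the invariant and follow it through three operations on arrangements. In Section~\ref{sec_main} we prove the main theorem and discuss optimality. Section~\ref{sec_app} contains applications to NCCRs and to $2$-representation infinite algebras.

\subsection{Notation and Conventions}

Algebras are defined over $\mathbb C$. Lattice polygons are convex and two-dimensional, and are considered up to translation. The unit square has area $1$, and $\Delta-\Delta=\{p-q\mid p,q\in\Delta\}$. We identify $\mathrm H_1(\TT,\ZZ)$ with $\ZZ^2$, so that the intersection form is $\det$. The \emph{class} of an oriented closed curve is its homology class.

A finite multiset $Z$ of primitive vectors of $\ZZ^2$ is \emph{balanced} if it spans $\RR^2$ and has sum zero. We write $n_z(Z)$ for the multiplicity of $z$ in $Z$. Let $Z(\Delta)$ be the multiset of primitive segments of the anti-clockwise boundary of $\Delta$. Then $\Delta\mapsto Z(\Delta)$ is a bijection from lattice polygons to balanced multisets.

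\section{\bf Preliminaries on dimer models}\label{sec_pre}

\subsection{Zigzag paths and polygons}\label{subsec_zigzag}

A \emph{zigzag path} turns as far right as possible at white nodes and as far left as possible at black nodes. We call $\Gamma$ \emph{isoradial} if, on the universal cover, no zigzag path is closed or runs through an edge twice, and two distinct zigzag paths share at most one edge. The name refers to the geometric characterization in \cite[Theorem~5.1]{KS}.

Following \cite{Gul}, we call $\Gamma$ \emph{properly ordered} if no zigzag path has class zero, no zigzag path crosses itself or another one of the same class, and the cyclic order of the zigzag paths around each node is the cyclic order of their classes. This is equivalent to consistency \cite{IU1}, and the reader may take it as the definition of \emph{consistent}. Isoradial dimer models are consistent \cite[Corollary~5.4]{IU2}.

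The \emph{polygon} of a consistent dimer model is the polygon $\Delta$ such that $Z(\Delta)$ is the multiset of classes of its zigzag paths. Under the usual identification of lattices, it is the Newton polygon of the perfect matchings \cite[Theorem~3.3]{Gul}. We need the following fact only for counting.

\begin{theorem}[{\cite[Theorem~3.1]{Gul}}]\label{faces_area}
A consistent dimer model with polygon $\Delta$ has $2\Area(\Delta)$ faces.
\end{theorem}

\subsection{Arrangements on the torus}

\begin{definition}
An \emph{arrangement} $\calA$ is a finite set of oriented simple closed curves on $\TT$, called \emph{strands}, which meet only in transverse double points, called \emph{crossings}, and whose classes form a balanced multiset $Z(\calA)$. The components of the complement of the strands are called \emph{regions}.
\begin{enumerate}[(1)]
\item $\calA$ is \emph{taut} if, at each crossing of a strand of class $p$ with a strand of class $q$, the number $\det(p,q)$ is non-zero and its sign is the local intersection sign.
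\item $\calA$ is \emph{admissible} if it is taut and each region has an \emph{index} in $\{-1,0,1\}$, in such a way that the index on the left of a strand always exceeds the index on its right by one.
\end{enumerate}
\end{definition}

The \emph{sides} and \emph{corners} of a region are counted after cutting $\TT$ along all strands. We traverse the boundary of a region keeping the region on the left. The \emph{direction} of a side lying on a strand of class $p$ is $p$ if the side is traversed along the strand, and $-p$ otherwise. A corner has \emph{type} $(d,d')$ if a side of direction $d$ is followed there by a side of direction $d'$.

The next lemma says that regions behave like convex polygons.

\begin{lemma}\label{convex}
Every region of a taut arrangement is a disc. The directions of its sides go exactly once around the origin anti-clockwise, and $\det(d,d')>0$ at each corner of type $(d,d')$. In particular, every region has at least three sides.
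\end{lemma}

\begin{proof}
The boundary of a region turns left at each corner, so tautness gives $\det(d,d')>0$. Assign to the corner the angle from $d$ to $d'$, which lies in $(0,\pi)$. The four corners at a crossing receive angles $\theta,\pi-\theta,\theta,\pi-\theta$.

Every strand contains a crossing, because the classes span $\RR^2$. Hence each boundary component of a region $R$ has a corner, and the angles of $R$ add up to $2\pi t(R)$ for an integer $t(R)\ge1$. If there are $c$ crossings, then $\sum_Rt(R)=c$. The strands form a graph with $c$ vertices and $2c$ edges, so $\sum_R\chi(R)=c$ as well. Since $\chi(R)\le1\le t(R)$, we obtain $\chi(R)=t(R)=1$ for every $R$.
\end{proof}

The following passage from curves to graphs is standard \cite{HV,Gul}.

\begin{lemma}\label{dimer}
An admissible arrangement $\calA$ determines an isoradial dimer model $\Gamma$ whose zigzag paths have the classes $Z(\calA)$. The regions of index $1$, $0$, $-1$ correspond to the black nodes, the faces and the white nodes, respectively. The number of sides of a region is the valency of the node or the number of sides of the face.
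\end{lemma}

\begin{proof}
The indices around a crossing are $k+1,k,k-1,k$ for some $k$, so $k=0$. Place a black node in each region of index $1$ and a white node in each region of index $-1$. Draw one edge through each crossing, joining the two nodes which face each other there. By Lemma~\ref{convex}, this is a dimer model with the stated faces and valencies. A strand has black nodes on its left and white nodes on its right, so the edges which it crosses form a zigzag path homotopic to it. Every zigzag path arises in this way.

A lift of a strand to $\RR^2$ is an embedded line which separates the plane. Consecutive intersections of another lift with it would have opposite signs, which tautness forbids. Hence $\Gamma$ is isoradial.
\end{proof}

The proof also shows that a region of index $0$ lies alternately on the left and on the right of its bounding strands. In particular, it has an even number of sides.

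\section{\bf Operations on arrangements}\label{sec_operations}

\subsection{Farey sets and sharp corners}

We define \emph{Farey sets} recursively. The set $\{\pm(1,0),\pm(0,1)\}$ is a Farey set. If $L$ is a Farey set and $v$ is the anti-clockwise successor of $u$ in $L$, then $L\cup\{\pm(u+v)\}$ is a Farey set. In this situation $\det(u,v)=1$. By the Euclidean algorithm, every finite set of primitive vectors is contained in a Farey set.

A \emph{strip of slope $\pm z$} in an admissible arrangement is a closed annulus bounded by two strands of classes $z$ and $-z$, which lies on the left of both and has no crossing in its interior. Since there are no regions with two sides, each arc of another strand inside a strip joins the two boundary circles. Thus all regions in a strip are quadrilaterals.

\begin{definition}\label{def_bounded}
Let $L$ be a Farey set and $\calA$ an admissible arrangement with classes in $L$. A corner of type $(d,d')$ is \emph{$L$-sharp} if $-d$ is the anti-clockwise successor of $d'$ in $L$. We say that $\calA$ is \emph{$L$-bounded} if the following conditions hold.
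\begin{itemize}
\item[(B1)] Every region has at most six sides, and every region of index $1$ has at most four.
\item[(B2)] Every region with an $L$-sharp corner has at most four sides.
\item[(B3)] For each $z\in L$, there are $\min\{n_z(Z(\calA)),n_{-z}(Z(\calA))\}$ pairwise disjoint strips of slope $\pm z$.
\end{itemize}
\end{definition}

Sharpness is measured in $L$, which may contain vectors that are not classes of strands. This is what will keep a corner from becoming sharp when some class disappears from the arrangement.

\begin{lemma}\label{two_lines}
Let $Z$ be a balanced multiset with elements in $L$ which lies on two lines through the origin. Then there is an $L$-bounded arrangement $\calA$ with $Z(\calA)=Z$.
\end{lemma}

\begin{proof}
The multiset consists of $a$ pairs $\pm p$ and $b$ pairs $\pm q$, where $a,b\ge1$. Take $a$ disjoint annuli bounded by straight closed curves parallel to $p$, and $b$ disjoint annuli bounded by straight closed curves parallel to $q$. Orient the boundary of each annulus so that the annulus is on the left. Define the index of a region as the number of these annuli which contain it, minus one. The annuli are strips, and all regions are parallelograms.
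\end{proof}

\subsection{Adding a strip}

For a related construction with straight lines, see \cite{Hol}.

\begin{lemma}\label{add_strip}
Suppose that $\calA$ is $L$-bounded and has a strand $\gamma$ of class $z$. Then one can add two strands of classes $z$ and $-z$ so that the result is $L$-bounded.
\end{lemma}

\begin{proof}
Choose a thin closed annulus $S$ running close and parallel to $\gamma$ on its right, and disjoint from $\gamma$. Add its two boundary circles, oriented so that $S$ is on their left. The old index is at most $0$ on $S$, and we raise it there by one. The new crossings are parallel copies of those on $\gamma$, so the result is admissible.

Along each of its sides on the right of $\gamma$, an old region loses two thin quadrilaterals. What remains of it has the same sequence of directions as before. Hence (B1) and (B2) persist.

No crossing of $\gamma$ lies in the interior of an old strip. If $\gamma$ bounds an old strip, then $S$ lies outside that strip. Therefore the old strips remain strips, and $S$ is a strip disjoint from the old ones of slope $\pm z$. This proves (B3).
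\end{proof}

\subsection{Smoothing}

Throughout this subsection, $v$ is the anti-clockwise successor of $u$ in a Farey set $L$, and we put
\[
w=u+v,\qquad L'=L\cup\{\pm w\}.
\]
To \emph{smooth} a crossing of oriented curves is to replace it by two disjoint arcs, each of which joins the incoming branch of one curve to the outgoing branch of the other.

\begin{lemma}\label{smooth_curves}
Take $n$ disjoint simple closed curves of class $u$ and $n$ disjoint simple closed curves of class $v$, such that each of the former crosses each of the latter once. Smoothing all crossings gives $n$ disjoint simple closed curves of class $w$.
\end{lemma}

\begin{proof}
The result is a disjoint union of simple closed curves of total class $nw$. Each of them alternates between arcs of the two families. Push the original curves of class $u$ slightly to the left. Each resulting curve meets these pushed curves, and only with positive sign. Hence its class $c$ satisfies $\det(u,c)>0$. Disjoint essential simple closed curves on $\TT$ have the same primitive class up to sign, and the inequality fixes the sign. Thus all the classes equal $w$.
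\end{proof}

Let $\calA$ be an $L$-bounded arrangement. We consider two operations, both of which go back to \cite[Sections~5 and~6]{Gul}. In each of them some strands are \emph{chosen}, and we call the other strands \emph{unchanged}.

\medskip\noindent
{\bf(S1)} Choose $n\ge1$ strands of class $u$ and $n$ strands of class $v$, and smooth the crossings between them. By Lemma~\ref{smooth_curves}, they are replaced by $n$ strands of class $w$. At each smoothed crossing, the two corners of index $0$ are joined and the other two are rounded off. Hence the new regions inherit an index.

\medskip\noindent
{\bf(S2)} Choose the four boundary strands of two strips $S_u,S_v$ of slopes $\pm u,\pm v$. We require that some unchanged strand has class different from $\pm u$, and that some unchanged strand has class different from $\pm v$.

Since $\calA$ is taut and $\det(u,v)=1$, the intersection $K=S_u\cap S_v$ is a single quadrilateral. No unchanged strand meets $K$, as this would produce a crossing in the interior of a strip. So $K$ is a region of index $1$. The regions across its sides have index $0$, and the four corners opposite to its corners have index $-1$.

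In a small disc around $K$, replace the cross $S_u\cup S_v$ by two disjoint bands. The bands follow the smoothing of the core curves, which we orient as $u$ and $v$. By Lemma~\ref{smooth_curves}, this produces one annulus $S_w$. Its boundary strand of class $\pm w$ is made from the chosen strands of classes $\pm u$ and $\pm v$, with the same sign throughout. We give index $0$ to the bands and index $-1$ to the rest of the disc. Of the four outer corners at $K$, two are joined and two are rounded off.

\medskip

\begin{proposition}\label{key}
Let $\calA'$ be obtained from an $L$-bounded arrangement $\calA$ by {\rm(S1)} or {\rm(S2)}, and assume that its classes span $\RR^2$. Then $\calA'$ is admissible and satisfies {\rm(B1)} and {\rm(B2)} with respect to $L'$. Every strip bounded by unchanged strands remains a strip, and in case {\rm(S2)} the annulus $S_w$ is a strip.
\end{proposition}

\begin{proof}
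{\bf(Step 1)} We check tautness and the assertions on strips. The new strands are disjoint from one another. Let $x\in L$ be the class of an unchanged strand. Neither $x$ nor $-x$ lies strictly between $u$ and $v$. Therefore each of $\det(u,x)$ and $\det(v,x)$ is either zero or has the sign of $\det(w,x)$. A crossing of this strand with a new strand of class $\pm w$ was previously a crossing with a strand of class $\pm u$ or $\pm v$, with the same local sign. Hence $\calA'$ is taut, and so it is admissible.

The operations create no crossings, and they take place in small discs disjoint from all strips bounded by unchanged strands. This gives the assertions on strips.

\medskip\noindent
{\bf(Step 2)} We describe the new regions. In case (S2), the regions inside $S_w$ are quadrilaterals and satisfy (B1) and (B2). We disregard them from now on, together with the old regions inside $S_u\cup S_v$.

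In both cases, a remaining corner between two chosen strands has type $\pm(u,v)$ or $\pm(v,-u)$. Corners of the first kind are rounded off. Corners of the second kind are \emph{opened}: a corner of type $(v,-u)$ is joined to a corner of type $(-v,u)$. The opened corners have index $0$ in case (S1) and index $-1$ in case (S2). A side on a chosen strand with direction $\pm u$ or $\pm v$ becomes part of a side with direction $\pm w$, with the same sign.

\medskip\noindent
{\bf(Step 3)} Let $R$ be an old region with an opened corner. This corner is $L$-sharp, so $R$ has at most four sides by (B2). Its directions are therefore
\[
\varepsilon v,\quad-\varepsilon u,\quad\varepsilon x_1,\ \dots,\ \varepsilon x_r\qquad(\varepsilon=\pm1,\ r\in\{1,2\}).
\]
No element of $L$ lies strictly between $u$ and $v$, or strictly between $-u$ and $-v$. By Lemma~\ref{convex}, the $x_j$ lie in the closed cone $J$ spanned by $-v$ and $u$. Since consecutive directions are not parallel, we also have
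\begin{equation}\label{ends}
x_1\neq u,\qquad x_r\neq-v.
\end{equation}

We claim that the last $r$ sides lie on unchanged strands. In case (S1), the region has index $0$, so $r=2$ and the orientations of the bounding strands alternate. Their classes are thus $v,u,x_1,-x_2$. Since $v,-u\notin J$, it follows from \eqref{ends} that neither $x_1$ nor $-x_2$ belongs to $\{u,v\}$. In case (S2), each boundary circle of $S_u$ and of $S_v$ is crossed by an unchanged strand, and it meets chosen strands only at corners of $K$. Hence the two sides of $R$ at the opened corner have their other ends on unchanged strands. As $r\le2$, the claim follows.

\medskip\noindent
{\bf(Step 4)} By Step 3, no old region has two opened corners. Thus the regions with opened corners merge in disjoint pairs. Each member of a pair contributes at most three corners to the merged region. So the merged region has at most six sides, and its index is not $1$.

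We show that it has no $L'$-sharp corner. The corners contributed by $R$ have types
\[
\varepsilon(-w,x_1),\qquad\varepsilon(x_r,w),\qquad\text{and }\ \varepsilon(x_1,x_2)\ \text{ if }r=2.
\]
Since $L'=-L'$, we may ignore $\varepsilon$. The first corner is $L'$-sharp only if $w$ is the successor of $x_1$, that is, $x_1=u$. The second is $L'$-sharp only if $-x_r$ is the successor of $w$, that is, $x_r=-v$. Both are excluded by \eqref{ends}. The third is not $L'$-sharp, because the anti-clockwise arc from $x_2\in J$ to $-x_1\in-J$ contains $w$ in its interior.

\medskip\noindent
{\bf(Step 5)} Every other new region comes from a single old region of the same index with at least as many sides, so it satisfies (B1). Suppose that it has an $L'$-sharp corner of type $(d,d')$. We show that this corner was $L$-sharp in $\calA$.

This is clear if $d,d'\ne\pm w$. If $d'=\varepsilon w$, then $d=-\varepsilon v$. The old direction of the second side was $\varepsilon u$ or $\varepsilon v$, and it was not parallel to $d$. So the old type was $\varepsilon(-v,u)$, which is $L$-sharp. If $d=-\varepsilon w$, then $d'=\varepsilon u$, and for the same reason the old type was again $\varepsilon(-v,u)$. In each case the old region had at most four sides by (B2), and hence so does the new one.
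\end{proof}

\section{\bf Dimer models with bounded faces and valencies}\label{sec_main}

\subsection{Existence}

\begin{proposition}\label{exist}
Let $L$ be a Farey set and $Z$ a balanced multiset with elements in $L$. Then there is an $L$-bounded arrangement $\calA$ with $Z(\calA)=Z$.
\end{proposition}

\begin{proof}
We use induction on $|L|$. Lemma~\ref{two_lines} covers the case $|L|=4$. Assume the assertion for $L$, let $L'=L\cup\{\pm w\}$ with $w=u+v$ as above, and let $Z'$ be a balanced multiset with elements in $L'$. By Lemma~\ref{two_lines}, we may assume that $Z'$ does not lie on two lines through the origin. Replacing $(u,v)$ by $(-u,-v)$ if necessary, we write
\[
n_{-w}(Z')=s,\qquad n_w(Z')=s+n\qquad(n,s\ge0).
\]
Let $Y$ be obtained from $Z'$ by deleting all copies of $\pm w$. Then $Y$ does not lie on one line through the origin, and its sum is $-nw$. Put $m_z=\min\{n_z(Y),n_{-z}(Y)\}$ for $z\in L$.

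\smallskip
\emph{The case $n=s=0$.} By induction there is an $L$-bounded arrangement for $Z'=Y$. Each of its $L'$-sharp corners is $L$-sharp, so it is $L'$-bounded.

\smallskip
\emph{The case $n\ge1$.} Add $n$ copies of $u$ and $n$ copies of $v$ to $Y$. The result is balanced, so it has an $L$-bounded arrangement $\calA$. By (B3), we can reserve $m_z$ disjoint strips of slope $\pm z$ for each pair $\pm z$ in $L$. There are $n_u(Y)+n$ strands of class $u$, so at least $n$ of them do not bound a reserved strip. The same holds for $v$. Apply (S1) to $n$ such strands of each class.

The resulting classes are those of $Y$ together with $n$ copies of $w$, and they span $\RR^2$. By Proposition~\ref{key}, the result satisfies (B1) and (B2) for $L'$, and the reserved strips give (B3). We finish by applying Lemma~\ref{add_strip} $s$ times to a strand of class $w$.

\smallskip
\emph{The case $n=0$ and $s\ge1$.} Add one copy of each of $u,-u,v,-v$ to $Y$, and take an $L$-bounded arrangement for this balanced multiset. It has $m_u+1$ disjoint strips of slope $\pm u$ and $m_v+1$ disjoint strips of slope $\pm v$. Choose one from each family. The unchanged strands have the classes $Y$, so we may apply (S2).

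The resulting classes are those of $Y$ together with $w$ and $-w$. By Proposition~\ref{key}, the result is $L'$-bounded, where (B3) is given by $S_w$ and the strips which were not chosen. We finish by applying Lemma~\ref{add_strip} $s-1$ times.
\end{proof}

\begin{theorem}\label{main}
For every lattice polygon $\Delta$, there is an isoradial dimer model with polygon $\Delta$ whose faces have four or six sides, whose black nodes have valency three or four, and whose white nodes have valency between three and six.
\end{theorem}

\begin{proof}
Choose a Farey set $L$ containing the elements of $Z(\Delta)$. Take an $L$-bounded arrangement for $Z(\Delta)$ by Proposition~\ref{exist}, and apply Lemma~\ref{dimer}. The upper bounds follow from (B1), and the lower bounds from Lemma~\ref{convex}. Finally, every face has an even number of sides.
\end{proof}

\subsection{Optimality}

Write $Z(\Delta)=\{z_1,\dots,z_N\}$, and put $A=\Area(\Delta)$ and $B=\Area(\Delta-\Delta)$. The polygon $\Delta-\Delta$ has primitive side vectors $\pm z_i$. It is therefore a translate of the zonotope $\sum_i[0,z_i]$, and
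\begin{equation}\label{zonotope}
B=\sum_{i<j}|\det(z_i,z_j)|.
\end{equation}

\begin{theorem}\label{count}
Let $\Delta$ be a lattice polygon.
\begin{enumerate}[\rm(1)]
\item A dimer model as in Theorem~\ref{main} has $B$ edges, $6A-B$ quadrilaterals and $B-4A$ hexagons. It has $B-4A$ black nodes of valency three and $3A-B/2$ black nodes of valency four.
\item Among consistent dimer models with polygon $\Delta$, the least possible number of sides of a largest face is four if $\Delta$ is centrally symmetric, and six otherwise.
\end{enumerate}
\end{theorem}

\begin{proof}
Draw the zigzag paths of a consistent dimer model as curves through the midpoints of its edges. Then the edges correspond to the crossings. By \eqref{zonotope}, there are at least $B$ of them.

If the model is isoradial, these curves form a taut arrangement. Indeed, two lifts with non-parallel classes meet exactly once, and the sign is that of the determinant. Two lifts with parallel classes which met once would meet infinitely often. So an isoradial model has exactly $B$ edges.

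(1) Let $f_k$ be the number of faces with $k$ sides. We have $f_4+f_6=2A$ by Theorem~\ref{faces_area}, and $4f_4+6f_6=2B$. By Euler's formula there are $B-2A$ nodes. Half of them are black, since a consistent dimer model has a perfect matching \cite[Section~3.2]{Gul}. Thus the numbers $b_k$ of black nodes of valency $k$ satisfy $b_3+b_4=B/2-A$ and $3b_3+4b_4=B$. Solving these equations gives the assertion.

(2) A consistent model has $2A$ faces and at least $B$ edges, so its faces have at least $B/A$ sides on average. The Brunn--Minkowski inequality gives $B\ge4A$, with equality exactly when $\Delta$ is centrally symmetric. Hence some face has at least four sides, and at least six if $\Delta$ is not centrally symmetric. By (1), the model of Theorem~\ref{main} attains this bound.
\end{proof}

Thus the hexagons and the quadrilaterals count the defects in the planar Brunn--Minkowski and Rogers--Shephard inequalities $4A\le B\le6A$.

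\begin{example}\label{ex_sharp}
For the unit square we have $A=1$ and $B=4$. Every isoradial model has four edges and two nodes, so there is a node of valency four in each colour.

Next, let $Z(\Delta)=\{\pm(1,0),\pm(0,1),\pm(1,1)\}$. The proof of Proposition~\ref{exist} starts with two horizontal and two vertical strips, and applies (S2) once. Two of the four white nodes merge, and the other two lose an edge each. The result has six quadrilateral faces, three black nodes of valency four, and white nodes of valencies $3,3,6$.

We show that every isoradial model for this hexagon has a node of valency six. Its zigzag paths form a taut arrangement as in the proof of Theorem~\ref{count}, and the colours of the nodes make it admissible. The two strands of classes $\pm z$ are disjoint and cut $\TT$ into two annuli. Up to a constant, the index of a region is the number of those three annuli lying on the left of their boundaries which contain it. The index takes only three consecutive values, so either these three annuli or their three complements have no common point.

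Call the three annuli without a common point $N_1,N_2,N_3$. None of them has a crossing in its interior, since one of the corners at such a crossing would lie in all three. Hence their union is a regular neighbourhood of three curves which cross pairwise once. Cutting $\TT$ along two of these curves gives a square. The third curve becomes two disjoint arcs with one endpoint on each side of the square, and they divide it into two triangles and a hexagon. The hexagon is a region lying in none of the $N_i$, while some region lies in two of them. So its index is $\pm1$, and it gives a node of valency six.
\end{example}

\section{\bf Applications to Jacobian algebras}\label{sec_app}

\begin{corollary}\label{cor_NCCR}
For every lattice polygon $\Delta$, the ring $R_\Delta$ has an NCCR given by a quiver with relations with the following properties.
\begin{enumerate}[\rm(1)]
\item Each vertex has two incoming and two outgoing arrows, or three of each. If $\Delta$ is centrally symmetric, only the first case occurs.
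\item Each relation equates a path of length two or three with a path of length between two and five.
\end{enumerate}
\end{corollary}

\begin{proof}
The Jacobian algebra of an isoradial dimer model with polygon $\Delta$ is an NCCR of $R_\Delta$, see \cite[Theorems~8.5 and~8.6]{Bro}. Apply this to the model of Theorem~\ref{main}, and use Theorem~\ref{count}(1) in the centrally symmetric case.
\end{proof}

Any two consistent dimer models with the same polygon are related by spider moves and by insertions and removals of nodes of valency two (\cite[Theorem~2.5]{GK}, see also \cite{GG}). Hence these moves bring every consistent dimer model into the form of Theorem~\ref{main}.

There is also a finite dimensional version. Let $\Gamma$ be a consistent dimer model and $p$ an interior lattice point of its polygon. There is a perfect matching $D$ corresponding to $p$ (see \cite[Subsection~2.5]{Nak}). Let $\Lambda_{\Gamma,D}$ be the quotient of $\Lambda_\Gamma$ by the arrows dual to $D$. This algebra is $2$-representation infinite by \cite[Proposition~3.5]{Nak}, which builds on \cite{AIR}. By \cite[Theorem~7.2]{IU3}, it is derived equivalent to a toric weak Fano stack which depends only on the polygon and on $p$.

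\begin{corollary}
Every algebra $\Lambda_{\Gamma,D}$ as above is derived equivalent to a $2$-representation infinite algebra whose quiver has at most three incoming and at most three outgoing arrows at each vertex, and whose relations have length at most five.
\end{corollary}

\begin{proof}
Let $\Gamma'$ be a model as in Theorem~\ref{main} for the polygon of $\Gamma$, and let $D'$ be a perfect matching of $\Gamma'$ corresponding to $p$. By the results just recalled, $\Lambda_{\Gamma',D'}$ is $2$-representation infinite and is derived equivalent to $\Lambda_{\Gamma,D}$. Its arrows and relations are among those of $\Lambda_{\Gamma'}$.
\end{proof}

\end{document}
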